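\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\nc}{\mathrel{|\!\!\sim}}

\begin{document}

\title{Finite axioms for probability and belief revision:\\ a dichotomy theorem and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The representation theorems for comparative probability, weighted voting and probabilistically stable belief revision all rest on an infinite scheme of cancellation axioms. We ask whether finitely many first-order axioms, with unrestricted quantification over events, could do the same work on finite algebras. We prove that they cannot, and that changing the primitive notion does not help. Consider any relation between events that is defined by a semialgebraic (or o-minimal) condition on the probabilities of their Boolean combinations. Its finite representable structures are finitely axiomatisable if and only if the relation depends only on which of these combinations have probability zero. So de Finetti's representation problem has no finite first-order solution, and neither do the corresponding problems for independence, confirmation or Lockean belief. We also obtain an impossibility theorem for the tracking problem. If a definable acceptance rule decides whether to accept a single state on the basis of that state's probability, and does so non-trivially, then no finite list of axioms characterises the revision plans that track Bayesian conditioning for it. This covers Leitgeb's stability rule at every threshold. Further applications concern weighted voting games and subjective expected utility.

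\medskip
\noindent\emph{Key words and phrases:} comparative probability, finite axiomatisability, measurement theory, acceptance rules, probabilistic stability, belief revision, finite model theory, o-minimality, voting games
\end{abstract}

\tableofcontents

\section{Introduction}

De Finetti \cite{DF} asked what laws the relation ``at least as likely as'' must obey in order to agree with a probability measure. For finite algebras, Kraft, Pratt and Seidenberg \cite{KPS} and Scott \cite{SCO} answered with an infinite scheme of cancellation axioms. Similar schemes have since appeared in the theory of weighted voting \cite{TZ} and, most recently, in belief revision. There, the \emph{tracking problem} of Lin and Kelly \cite{LK} asks for an acceptance rule with a qualitative revision policy that mirrors Bayesian conditioning. Mierzewski \cite{MIE} characterised the policy induced by Leitgeb's stability rule \cite{LEI}, and the key axiom is once more a cancellation scheme. That paper closes by asking how qualitative such a characterisation really is, and it proposes to study acceptance rules in a first-order language with quantifiers over events.

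Could these schemes be replaced by finitely many first-order axioms? This test for a theory of measurement goes back to Scott and Suppes \cite{SS}, and the known negative results do not decide it. No finite part of the cancellation scheme suffices \cite{KPS,FIS}, and the propositional logic of comparative probability is not finitely axiomatisable \cite{IIMM}. But these results concern \emph{universal} axioms. On finite structures, an arbitrary sentence can succeed where every universal sentence fails, even for a class closed under substructures \cite{TAIT}. Quantifiers over events are also strong: they can define atoms, express induction over states, and rule out cycles of all lengths at once. Narens \cite{NAR} proves first-order non-axiomatisability results for classes that include infinite algebras, which leaves open what a sentence can achieve on the finite ones. A result for arbitrary sentences about finite difference structures, where variables range only over points, is attributed to Lindstr\"om (see \cite[Chapter 21]{LKST}). To our knowledge, the question for probability has remained open.

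In this paper we answer it for a wide class of probabilistic notions at once. Our general result (Theorem \ref{main}) applies to any finite vocabulary that is definable from the measure and can detect a numerical threshold. For every quantifier rank, it produces a non-representable structure that no sentence of that rank can tell apart from a representable one. From it we derive a dichotomy (Theorem \ref{dich}): among the relations given by semialgebraic conditions on probabilities, \emph{only those that depend on nothing but null sets are finitely axiomatisable}.

There are three main applications. The first is to de Finetti's problem, which has no finite first-order solution, even for orders without ties. The second is to the tracking problem. Lin and Kelly showed that one particular theory of revision, the AGM theory, cannot track conditioning under a sensible acceptance rule. We show that for a broad class of rules, including the stability rule, \emph{no} finite first-order theory captures the revision plans that do. The third is to voting: being a weighted game is not expressible in monadic second-order logic.

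The proof glues two structures along a finite interface and then applies the pigeonhole principle. This is the Myhill--Nerode method. Its closest precedent is the theorem of Mayhew, Newman and Whittle \cite{MNW} that real-representable matroids are not definable in monadic second-order logic. The composition step is that of Feferman and Vaught \cite{FV}, and the use of designed ties among balanced events goes back to \cite{KPS} and \cite{TZ2}. Two ingredients are new. One is a family of measures whose interface stays finite for every semialgebraic condition on probabilities. The other is an argument that the glued structure has no representation even when the relation has several thresholds.

\section{Event structures and acceptance rules}

We write $[n]=\{1,\dots,n\}$. For a function $f:\Omega\to\R$ and a set $A\subseteq\Omega$ we write $f(A)=\sum_{\omega\in A}f(\omega)$. The indicator vector of $A$ is $\mathbf 1_A$, and that of a single point $x$ is $e_x$. A probability measure is \emph{regular} if every state has positive probability.

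\subsection{Finite axiomatisability}

An \emph{event structure} is a relational structure, with finitely many relations, whose universe is $\mathcal P(\Omega)$ for a finite nonempty set $\Omega$ of \emph{states}. Its relations always include $\subseteq$. Variables range over events, so the Boolean operations and the singletons are definable. We identify a state with its singleton and a function with its graph.

Since our main results are negative, we are generous about what an axiom may say. We allow it to use \emph{auxiliary predicates}. These are an \emph{enumeration} $\lhd$, which is a linear order of the states, and predicates $\mathsf{Mod}_d(A)$ saying that $d$ divides $|A|$.

\begin{mydef}[\textbf{Finite axiomatisability}]
A class $\mathcal C$ of event structures is \emph{finitely axiomatisable} if there is a first-order sentence $\varphi$, possibly using auxiliary predicates, such that an event structure belongs to $\mathcal C$ if and only if it satisfies $\varphi$, whichever enumeration is used.
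\end{mydef}

The sentence need not express finiteness, and its behaviour on infinite algebras is irrelevant. Our positive results will not use auxiliary predicates.

We write $\equiv_\ell$ for agreement on all formulas of quantifier rank at most $\ell$. We use two standard facts about finite relational signatures \cite[Chapter 3]{LIB}. First, $\equiv_\ell$ has finitely many classes. Second, two structures are $\equiv_\ell$-equivalent exactly when Duplicator wins the $\ell$-round Ehrenfeucht--Fra\"iss\'e game on them.

\subsection{A language for probabilistic notions}

Fix an o-minimal expansion of the ordered real field, and call a subset of $\R^k$ \emph{tame} if it is definable there with parameters. The reader may take the tame sets to be the semialgebraic ones. By Wilkie's theorem \cite{WIL}, one may also allow exponentials and logarithms. We use only the following properties \cite[Chapters 1 and 3]{VDD}.
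\begin{itemize}
\item[(T1)] Semialgebraic sets are tame, and so is any set that is first-order definable from tame sets.
\item[(T2)] A tame subset of $\R$ is a finite union of points and intervals.
\item[(T3)] If $S\subseteq\R\times\R^p$ is tame, there is a number $B$ such that every fibre $\{x:(x,y)\in S\}$ has at most $B$ boundary points.
\end{itemize}

By a \emph{space} we mean a finite probability space $(\Omega,\mathcal P(\Omega),\mu)$ with an enumeration of its states. The language $\LL$ is the first-order language with $\subseteq$, the auxiliary predicates, and an $r$-ary symbol $[S]$ for each tame $S\subseteq\R^r$. In a space,
\[
[S](A_1,\dots,A_r)\quad\text{holds if and only if}\quad(\mu(A_1),\dots,\mu(A_r))\in S.
\]
This subsumes the language of polynomial inequalities with event quantifiers proposed in \cite[\S5.8]{MIE}.

\begin{mydef}[\textbf{Probabilistic vocabularies}]
A \emph{probabilistic vocabulary} $\Theta$ is a finite list of relation symbols, each with a defining $\LL$-formula. Evaluating the definitions in a space $\mu$ gives an event structure $\Theta(\mu)$. Structures of this form are \emph{representable}. If $\psi$ is a formula in the signature of $\Theta$, then $\psi^\Theta$ is the $\LL$-formula obtained by substituting the definitions.
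\end{mydef}

\subsection{The tracking problem}

An \emph{acceptance rule} $\alpha$ assigns to each space $\mu$ a set $\alpha(\mu)$ of accepted events. We do not assume logical closure. Tracking requires the beliefs held after revising by $E$ to be $\alpha(\mu(\cdot\,|\,E))$. So for each prior there is exactly one tracking \emph{revision plan}, which we record as the relation
\[
E\nc H\quad\text{if and only if}\quad \mu(E)=0\ \text{ or }\ H\in\alpha(\mu(\cdot\,|\,E)).
\]
The rule is \emph{definable} if one $\LL$-formula defines $\nc$ in all spaces. When $\alpha(\mu)$ always consists of the supersets of one event, the plan is interdefinable with the \emph{selection function} $\sigma(E)=\bigcap\{H:E\nc H\}$. It then makes no difference which of the two we axiomatise.

Fix $t\in[1/2,1)$. A nonempty event $X$ is \emph{stable} if $\mu(X\,|\,E)>t$ for every event $E$ of positive probability that meets $X$. The \emph{stability rule} accepts the supersets of the least stable event \cite{LEI}. It is definable, since these are just the events with a stable subset. Its selection functions, for rational $t$ and regular measures, are characterised in \cite[\S4.7]{MIE}.

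\section{The axiomatisation problem}

\subsection{Two finite theories of revision}

Some natural theories of probabilistic revision are finitely axiomatisable. The first example is Lin and Kelly's \emph{odds rule} with parameter $k>1$. For regular $\mu$, its selection function picks the states $\omega\in E$ such that no $v\in E$ has $\mu(v)>k\mu(\omega)$.

\begin{observation}\label{odds}
The selection functions induced by the odds rule from regular measures are finitely axiomatisable.
\end{observation}
\begin{proof}
Write $v\succ\omega$ if $v\ne\omega$ and $\sigma(\{v,\omega\})=\{v\}$. The axioms say that $\succ$ is a semiorder and that $\sigma(E)$ is the set of undominated states of $E$. By the Scott--Suppes theorem \cite{SS}, a relation on a finite set is a semiorder exactly when there is a real function $u$ with $v\succ\omega\Leftrightarrow u(v)>u(\omega)+1$. Take $\mu$ proportional to $k^u$.
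\end{proof}

The second example comes from Leitgeb's Humean thesis \cite{LEIB}, which asks for a stable belief set without asking for the strongest one. Call $\sigma$ \emph{Humean} if $\sigma(\emptyset)=\emptyset$ and there is a regular $\mu$ such that, for every nonempty $E$, the event $\sigma(E)$ is a nonempty subset of $E$ that is stable for $\mu(\cdot\,|\,E)$.

\begin{observation}\label{hume}
The Humean selection functions are finitely axiomatisable.
\end{observation}
\begin{proof}
Let $k=t/(1-t)\geq1$. Stability of $\sigma(E)$ says that $\mu(\omega)>k\mu(E\setminus\sigma(E))$ for all $\omega\in\sigma(E)$. Write $\omega\succ v$ if $\omega\in\sigma(E)$ and $v\in E\setminus\sigma(E)$ for some $E$. If $\sigma$ is Humean, then $\succ$ is acyclic. Conversely, if $\succ$ is acyclic, number the states so that $\omega_i\succ\omega_j$ implies $i>j$, and give $\omega_i$ the weight $(k+1)^i$. Then all the required inequalities hold. Finally, acyclicity is a single axiom: every nonempty event has an undominated state.
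\end{proof}

Here one sentence with alternating quantifiers excludes cycles of every length. We have to show that nothing of the kind can be done for cancellation.

\subsection{Thresholds}

We first say what it is for a formula to detect a threshold. The definition covers both inequalities and equations, and it allows some states to serve as parameters.

\begin{mydef}[\textbf{Marking a threshold}]\label{marks}
An $\LL$-formula $\psi(X,a_1,\dots,a_p)$, where $p\ge0$, \emph{marks a threshold} if there are positive reals $\theta,\pi_1,\dots,\pi_p,\delta$ with $\theta+\sum_i\pi_i<1$ for which the following holds in every regular space. Whenever $a_1,\dots,a_p$ are distinct states with $\mu(a_i)=\pi_i$, and $X_0,X_1,X_2$ are events avoiding these states with
\[
\theta-\delta<\mu(X_0)<\mu(X_1)=\theta<\mu(X_2)<\theta+\delta,
\]
the three statements $\psi(X_j,\bar a)$ do not all have the same truth value.
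\end{mydef}

Next we introduce a weak notion of representability. For an event structure $\HH$ and distinct states $\bar a$, let $\mathcal F_\psi(\HH,\bar a)$ be the family of events $X$ that avoid $\bar a$ and satisfy $\psi(X,\bar a)$ in $\HH$. We regard it as a family of subsets of $\Omega\setminus\{a_1,\dots,a_p\}$.

\begin{mydef}[\textbf{$B$-weighted families}]
A family $\mathcal F$ of subsets of a finite set is \emph{$B$-weighted} if $\mathcal F=\{X:\nu(X)\in W\}$ for some non-negative weights $\nu$ and some $W\subseteq\R$ with at most $B$ boundary points.
\end{mydef}

The winning coalitions of a weighted voting game are $1$-weighted. Larger values of $B$ accommodate relations that change their truth value several times as $\mu(X)$ grows.

\subsection{The strategy}

We build a space in two parts. The right part $R$ consists of states of weight $1$. The left part $L$ contains two lists of $n$ events that are \emph{balanced}, meaning that each state occurs equally often in both lists. Each event in the first list falls $1$ short of a fixed level. In the second list, one event falls $n$ short and the others reach the level exactly. Thus the number $n$ is recorded twice: in $L$ as the length of the lists, and in $R$ as the number of states needed to fill the large gap.

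A representation requires the two records to agree. We choose the weights on $L$ so that every atomic fact depends on $L$ only through one of finitely many \emph{profiles}, whatever the value of $n$. A fixed sentence then cannot notice if $R$ is replaced by a suitable right part built for a much larger number.

The difficulty is to keep the set of profiles finite. If $L$ contained events falling $1,2,3,\dots,n$ short of the level, then $L$ could tell $R$ the value of $n$. Lemma \ref{gadget} excludes this for linear comparisons, and Lemma \ref{scales} reduces all tame comparisons to linear ones.

\section{A non-axiomatisability theorem}

\subsection{A balanced family of events}

For $n\geq1$ let
\[
V_n=\{(I,J):I,J\subseteq[n],\ |I|=|J|\},\qquad
P_i=\{(I,J)\in V_n:i\in I\},\qquad Q_j=\{(I,J)\in V_n:j\in J\}.
\]
We abbreviate $(\{i\},\{j\})$ to $(i,j)$. Since $|I|=|J|$, the two lists are balanced:
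\begin{equation}\label{bal}
\sum_{i\le n}\mathbf 1_{P_i}=\sum_{j\le n}\mathbf 1_{Q_j}.
\end{equation}
Let $C_n$ be the finite set of integer vectors $\kappa\in\mathbb Z^{V_n}$ such that $\sum_v|\kappa(v)|\le4$ and $\kappa(P_i)=\kappa(Q_j)=0$ for all $i,j$.

\begin{lem}\label{gadget}
For every finite $F\subseteq\R$ there is a finite $F^*\subseteq\R$ with the following property. For every $n$, if $z:V_n\to F$ is orthogonal to all vectors in $C_n$, then
\[
\sum_{i\le n}z(i,1)=\beta+\beta' n\qquad\text{for some }\beta,\beta'\in F^*.
\]
\end{lem}
\begin{proof}
The set $C_n$ contains the vectors
\[
e_{(\emptyset,\emptyset)},\qquad
e_{(I,J)}-e_{(I\setminus\{i\},J\setminus\{j\})}-e_{(i,j)}\quad(i\in I,\ j\in J),\qquad
e_{(i,j)}-e_{(i,1)}-e_{(1,j)}+e_{(1,1)}.
\]
Put $x_i=z(i,1)$ and $x'_j=z(1,j)-z(1,1)$. Orthogonality to the last vectors gives $z(i,j)=x_i+x'_j$. Induction on $|I|$ then gives
\[
z(I,J)=\sum_{i\in I}x_i+\sum_{j\in J}x'_j .
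\]

Let $f=|F|$. Suppose that two values $u<u'$ each occur at least $f$ times among the $x_i$. Take $J=[f]$, and let $I$ consist of $f$ indices with value $u$. Replace these indices, one at a time, by indices with value $u'$. Each replacement increases $z(I,J)$, so $z$ takes $f+1$ different values, which is impossible.

Hence at most one value occurs $f$ or more times. So there is $\beta'\in F$ such that $x_i=\beta'$ for all but at most $f^2$ indices. Then $\beta=\sum_i(x_i-\beta')$ is a sum of at most $f^2$ elements of $F-F$. Let $F^*$ consist of $F$ and all such sums.
\end{proof}

\subsection{Separating scales}

Let $S\subseteq\R^k$ be tame, and let $d_1,\dots,d_N\in\R^k$ have linear span $U$. Define $S_N=S$ and, going downwards,
\[
S_{j-1}=\{x\in\R^k: x+\xi d_j\in S_j\text{ for all sufficiently large }\xi\}.
\]

\begin{lem}\label{scales}
\begin{itemize}
\item[(a)] For each $j$ and $x$, the equivalence $x+\xi d_j\in S_j\Leftrightarrow x\in S_{j-1}$ holds for all sufficiently large $\xi$.
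\item[(b)] The set $S_0$ is invariant under translation by $U$.
\item[(c)] Fix $S$ and a finite set $\Delta\subseteq\R^k$. As $(d_1,\dots,d_N)$ ranges over all finite sequences from $\Delta$, only finitely many pairs $(S_0,U)$ arise.
\end{itemize}
\end{lem}
\begin{proof}
Each $S_j$ is tame by (T1). By (T2), the truth value of $x+\xi d_j\in S_j$ is eventually constant in $\xi$, which proves (a).

The set $S_{j-1}$ is invariant under translation by $\R d_j$, and it inherits every translation invariance of $S_j$. By downward induction, $S_j$ is invariant under the span of $d_{j+1},\dots,d_N$. This proves (b).

It also shows that $S_{j-1}=S_j$ whenever $d_j$ lies in the span of $d_{j+1},\dots,d_N$. Deleting all such $d_j$ changes neither $S_0$ nor $U$, and it leaves a linearly independent sequence. There are only finitely many such sequences from $\Delta$, which proves (c).
\end{proof}

\subsection{The general theorem}

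\begin{theorem}[\textbf{Non-axiomatisability theorem}]\label{main}
Let $\Theta$ be a probabilistic vocabulary, and let $\psi(X,a_1,\dots,a_p)$ be a formula in its signature such that $\psi^\Theta$ marks a threshold. For all $q,B\geq1$ there are a regular space $\mu$ and an enumerated event structure $\HH$ such that:
\begin{itemize}
\item[(i)] $\Theta(\mu)$ and $\HH$ satisfy the same sentences of quantifier rank at most $q$, where sentences may use $\lhd$ and the predicates $\mathsf{Mod}_d$ with $d\le q$;
\item[(ii)] for some distinct states $\bar a$ of $\HH$, the family $\mathcal F_\psi(\HH,\bar a)$ is not $B$-weighted.
\end{itemize}
Consequently, a class of event structures is not finitely axiomatisable if it contains $\Theta(\mu)$ for every regular space $\mu$ and, for some fixed $B$, all the families $\mathcal F_\psi$ of all its members are $B$-weighted.
\end{theorem}

\begin{proof}
The last statement follows from (i) and (ii), on taking $q$ to be at least the rank of a proposed axiom and at least every modulus in it.

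Fix $\theta,\pi_1,\dots,\pi_p,\delta$ as in Definition \ref{marks}, and put $\pi_*=1-\theta-\sum_i\pi_i>0$ and $s=B+1$. Let $\tau$ be the finite part of the signature of $\LL$ that consists of $\subseteq$, $\lhd$, the predicates $\mathsf{Mod}_d$ with $d\le q$, and the symbols occurring in the definitions of $\Theta$.

\medskip\noindent\textbf{Step 1: the spaces.}
Let $m\geq2$. Let $V$ be the disjoint union of the sets $V_{m^g}$ for $1\le g\le s$, and write $P^g_i$ and $Q^g_j$ for the distinguished subsets of the $g$-th component. Let $C$ be the union of the sets $C_{m^g}$, with each vector extended by zero to $V$. The states are those of
\[
L_m=V\sqcup\{\bar v:v\in V\}\sqcup\{b,c,a_1,\dots,a_p\}
\]
together with a set $R_m$ of $M=m^s+2$ further states. We enumerate them with $L_m$ first.

Let $y_0(v)=-1$ if $v$ has the form $(i,1)$ in one of the components, and $y_0(v)=0$ otherwise. Given real parameters $(H_\kappa)_{\kappa\in C}$, $(G_v)_{v\in V}$ and $T$, put $y=y_0+\sum_\kappa H_\kappa\kappa$ and define weights by
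\begin{align*}
w(v)&=G_v+y(v), & w(\bar v)&=G_v, & w(r)&=1\quad(r\in R_m),\\
w(a_i)&=\pi_iT, & w(b)&=\theta T-1-\sum_vG_v, & w(c)&=\pi_*T+1-M-\sum_vG_v-y(V).
\end{align*}
The weights sum to $T$. List the parameters as $\xi_1,\dots,\xi_N$, with the $H_\kappa$ first, then the $G_v$, and $T$ last. We shall choose them in this order, each sufficiently large in terms of the earlier ones. In particular we can make all weights positive and $T>1/\delta$. Then $\mu_m=w/T$ is a regular measure with $\mu_m(a_i)=\pi_i$.

For $P\subseteq V$ let $\widehat P=P\cup\{\bar v:v\in V\setminus P\}\cup\{b\}$. Then $w(\widehat P)=\theta T-1+y(P)$. The \emph{designed events} are the $\widehat P^g_i$ and $\widehat Q^g_j$. Every $\kappa\in C$ sums to zero on each $P^g_i$ and $Q^g_j$, so a designed event $D$ has weight
\begin{equation}\label{deficit}
w(D)=\theta T-1-n_D,\qquad\text{where}\quad
n_D=\begin{cases}1&\text{if }D=\widehat P^g_i,\\ m^g&\text{if }D=\widehat Q^g_1,\\ 0&\text{if }D=\widehat Q^g_j\text{ with }j\geq2.\end{cases}
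\end{equation}
The two lists in the $g$-th component have the same length $m^g$, so \eqref{bal} gives
\begin{equation}\label{bal2}
\sum_{i\le m^g}\mathbf 1_{\widehat P^g_i}=\sum_{j\le m^g}\mathbf 1_{\widehat Q^g_j}.
\end{equation}

\medskip\noindent\textbf{Step 2: finitely many profiles.}
On $L_m$ we have $w=w_0+\sum_j\xi_jf_j$, where
\[
w_0=\sum_vy_0(v)(e_v-e_c)-e_b+(1-M)e_c
\]
and the vectors $f_j$ attached to $H_\kappa$, $G_v$ and $T$ are, respectively,
\[
\sum_v\kappa(v)(e_v-e_c),\qquad e_v+e_{\bar v}-e_b-e_c,\qquad \theta e_b+\sum_i\pi_ie_{a_i}+\pi_*e_c .
\]
For $A\subseteq L_m$, the number $f_j(A)$ is either an integer in $[-8,8]$ or a sum of some of $\theta,\pi_1,\dots,\pi_p,\pi_*$. So it lies in a finite set that does not depend on $m$.

Let $[S]\in\tau$ have arity $r$, and let $S^*=\{(x,u)\in\R^r\times\R:u>0,\ x/u\in S\}$, a tame set. Let $\bar A=(A_1,\dots,A_r)$ be subsets of $L_m$, and let $\bar Z=(Z_1,\dots,Z_r)$ be subsets of $R_m$. Put $A_{r+1}=L_m$, and write
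\[
f(\bar A)=(f(A_1),\dots,f(A_{r+1})),\qquad|\bar Z|=(|Z_1|,\dots,|Z_r|,M).
\]
Set $d_j=f_j(\bar A)$ and $x_j=w_0(\bar A)+|\bar Z|+\sum_{i\le j}\xi_id_i$. Then $[S](A_1\cup Z_1,\dots,A_r\cup Z_r)$ holds under $\mu_m$ if and only if $x_N\in S^*$.

Apply Lemma \ref{scales} to $S^*$ and $d_1,\dots,d_N$, obtaining $S_N,\dots,S_0$ and $U$. These do not depend on the parameters $\xi_j$. For fixed $m$ there are only finitely many triples $(S,\bar A,\bar Z)$. By part (a), we can therefore choose $\xi_1,\dots,\xi_N$ successively so large that $x_j\in S_j\Leftrightarrow x_{j-1}\in S_{j-1}$ for every $j$ and every triple, and so that the requirements of Step 1 are met. This fixes $\mu_m$. Let $\Pi$ be the orthogonal projection onto $U^\perp$. By part (b),
\begin{equation}\label{reduce}
[S](A_1\cup Z_1,\dots,A_r\cup Z_r)\quad\Longleftrightarrow\quad\Pi w_0(\bar A)+|\bar Z|\in S_0 .
\end{equation}
By part (c), only finitely many pairs $(S_0,\Pi)$ occur as $m$, $S$ and $\bar A$ vary.

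We now examine $\Pi w_0(\bar A)$. Let $\lambda$ be a row of $\Pi$, and put $z=\sum_{i\le r+1}\lambda_i\mathbf 1_{A_i}$. The corresponding coordinate of $\Pi w_0(\bar A)$ is $w_0\cdot z$. The values of $z$ are sums of entries of $\lambda$, so they lie in a finite set independent of $m$. Since $\lambda\in U^\perp$, we have $z\cdot f_j=\lambda\cdot d_j=0$ for all $j$. For the vectors $f_j$ attached to the $H_\kappa$, this says that the function $z'(v)=z(v)-z(c)$ is orthogonal to every $\kappa\in C$. Hence Lemma \ref{gadget} applies to $z'$ on each component of $V$, with a set $F$ independent of $m$. Moreover,
\[
w_0\cdot z=\sum_vy_0(v)z'(v)-z(b)-(m^s+1)z(c),
\]
and the $g$-th component contributes $-\sum_iz'(i,1)$ to the first sum. It follows that
\[
\Pi w_0(\bar A)=\beta_0+m\beta_1+\dots+m^s\beta_s,
\]
where the vectors $\beta_g$ can be taken from a finite set independent of $m$, $S$ and $\bar A$.

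Choose one such expression, and call $\Phi=(S_0,\beta_0,\dots,\beta_s)$ the \emph{profile} of $(S,\bar A)$. Only finitely many profiles occur in total, over all $m$. For every such profile and every $m$, define a relation on $\mathcal P(R_m)$ by
\[
\Phi^m(\bar Z)\quad\Longleftrightarrow\quad\beta_0+m\beta_1+\dots+m^s\beta_s+|\bar Z|\in S_0 .
\]
By \eqref{reduce}, if $(S,\bar A)$ has profile $\Phi$, then $[S](A_1\cup Z_1,\dots,A_r\cup Z_r)$ holds under $\mu_m$ exactly when $\Phi^m(\bar Z)$ does.

\medskip\noindent\textbf{Step 3: hybrid structures.}
Let $\RR_m$ be the event structure on $\mathcal P(R_m)$ with the following relations:
\begin{itemize}
\item $\subseteq$, $\lhd$, and the relations $\Phi^m$;
\item $|Z|\equiv i\pmod d$, for $0\le i<d$ and $\mathsf{Mod}_d\in\tau$;
\item $|Z|=i$ and $|Z|=m^g+i$, for $0\le i\le2$ and $0\le g\le s$.
\end{itemize}
We use one symbol for each profile and one for each choice of indices. So all the $\RR_m$ have the same finite signature.

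For $m,m'\geq2$, define a $\tau$-structure $\MM_{m,m'}$ on $\mathcal P(L_m\sqcup R_{m'})$ as follows. Inclusion and the predicates $\mathsf{Mod}_d$ have their usual meaning, and $L_m$ is enumerated first. If $(S,\bar A)$ has profile $\Phi$ in $L_m$, we declare that $[S](A_1\cup Z_1,\dots,A_r\cup Z_r)$ holds exactly when $\Phi^{m'}(\bar Z)$ does. By Step 2, $\MM_{m,m}$ is the $\tau$-structure of the space $\mu_m$.

For every $\ell$ and every tuple $\bar A$ of subsets of $L_m$, with unions taken coordinatewise,
\begin{equation}\label{comp}
(\RR_m,\bar Z)\equiv_\ell(\RR_{m'},\bar Z')\quad\Longrightarrow\quad(\MM_{m,m},\bar A\cup\bar Z)\equiv_\ell(\MM_{m,m'},\bar A\cup\bar Z').
\end{equation}
Indeed, Duplicator can copy the left part of each move and follow her winning strategy on the right part. Once the left parts are fixed, each atomic formula is the same Boolean combination of atomic facts about the right parts in both structures. For $[S]$ this is the definition. For equality and inclusion it holds part by part. For $\mathsf{Mod}_d$ use the residue predicates, and for $\lhd$ use the order on the right together with the predicates $|Z|=0$ and $|Z|=1$.

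Let $\ell$ be the sum of $q$, the ranks of the definitions in $\Theta$, the rank of $\psi^\Theta$, and $p+3$. Some $\equiv_\ell$-class contains $\RR_m$ for infinitely many $m$. Fix one such $m$. Any $s=B+1$ vectors in $\mathbb Z^B$ satisfy a non-trivial integer linear relation. There are finitely many $s$-tuples of vectors with entries in $[-m^s,m^s]$, so there is a number $\Lambda$ such that each of these tuples satisfies a non-trivial relation with coefficients in $[-\Lambda,\Lambda]$. Now choose $m'$ with
\begin{equation}\label{large}
\RR_{m'}\equiv_\ell\RR_m\qquad\text{and}\qquad m'>s\Lambda(1+3m^s).
\end{equation}
Let $\mu=\mu_m$, and obtain $\HH$ by evaluating the definitions of $\Theta$ in $\MM_{m,m'}$. Then (i) follows from \eqref{comp} with empty tuples.

For a designed event $D$, let $n'_D$ be $1$, $(m')^g$ or $0$, according to the three cases of \eqref{deficit}. We claim:
\begin{itemize}
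\item[($\ast$)] If $Z'_0,Z'_1,Z'_2\subseteq R_{m'}$ and $|Z'_j|=n'_D+j$, then the three statements $\psi(D\cup Z'_j,\bar a)$ do not all have the same truth value in $\HH$.
\end{itemize}
To see this, let Spoiler play the three sets in $\RR_{m'}$, followed by $p$ copies of $\emptyset$. The size predicates force Duplicator to reply with sets $Z_j\subseteq R_m$ of sizes $n_D+j$, followed by $p$ copies of $\emptyset$. The number of rounds left is at least the rank of $\psi^\Theta$. Apply \eqref{comp} with left parts $D,D,D,\{a_1\},\dots,\{a_p\}$. It shows that $\psi(D\cup Z'_j,\bar a)$ holds in $\HH$ exactly when $\psi^\Theta(D\cup Z_j,\bar a)$ holds under $\mu_m$. By \eqref{deficit}, $\mu_m(D\cup Z_j)=\theta+(j-1)/T$. So ($\ast$) follows from Definition \ref{marks}.

\medskip\noindent\textbf{Step 4: the hybrid has no representation.}
Suppose that $\mathcal F_\psi(\HH,\bar a)=\{X:\nu(X)\in W\}$, where $\nu\geq0$ and every boundary point of $W$ is a coordinate of $\mathbf t=(t_1,\dots,t_B)$. List the states of $R_{m'}$ as $r_1,r_2,\dots$ in order of non-decreasing $\nu$-weight. Put
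\[
\varepsilon=\nu(r_3),\qquad Z(n)=\{r_3,\dots,r_{n+2}\},\qquad\zeta_g=\nu\big(Z((m')^g)\big)\quad(0\le g\le s),
\]
so that $Z(0)=\emptyset$ and $\zeta_0=\varepsilon$. The average weight of $Z(n)$ is non-decreasing in $n\geq1$. Hence
\begin{equation}\label{growth}
\zeta_g\geq m'\zeta_{g-1}\qquad(1\le g\le s).
\end{equation}

For a designed event $D$, let $X_D=D\cup Z(n'_D)$. By ($\ast$), the three numbers
\[
\nu(X_D),\qquad\nu(X_D)+\nu(r_1),\qquad\nu(X_D)+\nu(r_1)+\nu(r_2)
\]
are neither all inside $W$ nor all outside it. So they are not all equal, which gives $\varepsilon>0$. It also follows that some $t_i$ lies in the interval $[\nu(X_D),\nu(X_D)+2\varepsilon]$.

Fix $g$ with $1\le g\le s$. By \eqref{bal2}, the weights of the left parts cancel in the difference
\[
\sum_{j\le m^g}\nu\big(X_{\widehat Q^g_j}\big)-\sum_{i\le m^g}\nu\big(X_{\widehat P^g_i}\big)=\zeta_g-m^g\varepsilon .
\]
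Replacing each term on the left by its nearby $t_i$ changes the difference by at most $2m^g\varepsilon$. So there is a vector $u_g\in\mathbb Z^B$, with entries in $[-m^s,m^s]$, such that
\[
|\zeta_g-u_g\cdot\mathbf t|\le3m^s\varepsilon .
\]
Choose a non-trivial integer relation $\sum_{g=1}^s\lambda_gu_g=0$ with all $|\lambda_g|\le\Lambda$. Then $|\sum_g\lambda_g\zeta_g|\le3s\Lambda m^s\varepsilon$. Let $h$ be the largest index with $\lambda_h\ne0$. Using \eqref{growth}, we get
\[
\zeta_h\le\Lambda\sum_{1\le g<h}\zeta_g+3s\Lambda m^s\zeta_0\le\frac{s\Lambda(1+3m^s)}{m'}\,\zeta_h .
\]
Since $\zeta_h>0$, this contradicts \eqref{large}. This proves (ii).
\end{proof}

By (i), the structure $\HH$ can be made to satisfy any given finite set of axioms that hold in all regularly representable structures. The proof also shows that no infinite set of axioms of bounded quantifier rank and bounded moduli will do.

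\subsection{The dichotomy}

Events $A_1,\dots,A_r$ divide $\Omega$ into \emph{cells} $A^\gamma$, indexed by $\gamma\in\{0,1\}^r$. The cell $A^\gamma$ consists of the states that lie in $A_i$ exactly when $\gamma_i=1$.

\begin{mydef}[\textbf{Tame relations}]
A \emph{tame relation} $\rho$ is given by a tame set $S\subseteq\R^{2^r}$: it holds of $A_1,\dots,A_r$ under $\mu$ when $(\mu(A^\gamma))_\gamma\in S$. It is \emph{degenerate} if whether a probability vector belongs to $S$ depends only on which of its coordinates are zero.
\end{mydef}

\begin{theorem}[\textbf{Dichotomy theorem}]\label{dich}
Let $\Theta$ be a finite list of tame relations. The class of representable $\Theta$-structures is finitely axiomatisable if and only if every relation in $\Theta$ is degenerate. The same holds for the class of structures representable by regular measures.
\end{theorem}
\begin{proof}
Suppose that every relation is degenerate. For each $\rho$, let $\mathcal G_\rho$ be the set of supports of the probability vectors in its defining set. The axiom says that there is a nonempty event $N$ such that, for every $\rho$ and all $\bar A$,
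\[
\rho(\bar A)\quad\Longleftrightarrow\quad\{\gamma:A^\gamma\cap N\ne\emptyset\}\in\mathcal G_\rho .
\]
This is first-order, and it holds exactly when some measure with support $N$ represents the structure. In the regular case, take $N=\Omega$.

Now let $\rho$ be non-degenerate, with defining set $S$. There are two probability vectors with the same support, exactly one of which is in $S$. We can pass from the first to the second by moving mass from a coordinate that is too large to one that is too small, each time until one of the two is correct. No step changes the support, and some step changes membership in $S$. So we may assume that the two vectors differ in just two coordinates, $\gamma$ and $\gamma'$. Let $\gamma^1,\dots,\gamma^p$ be the other coordinates in the support, and let $\pi_1,\dots,\pi_p$ be the common values of the two vectors there.

Given distinct states $\bar a$ and an event $X$ avoiding them, consider the events $A_1,\dots,A_r$ whose cells are as follows: $A^\gamma=X$, $A^{\gamma^i}=\{a_i\}$, the cell $A^{\gamma'}$ holds all remaining states, and every other cell is empty. Each $A_i$ is a Boolean combination of $X$ and $\bar a$. Let $\psi(X,\bar a)$ be $\rho(A_1,\dots,A_r)$. There is a tame set $S'\subseteq\R\times\R^p$ such that, under every measure,
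\[
\psi(X,\bar a)\quad\Longleftrightarrow\quad(\mu(X),\mu(a_1),\dots,\mu(a_p))\in S'.
\]
By (T3), there is a single $B$ such that all the families $\mathcal F_\psi$ of all representable structures are $B$-weighted.

The fibre of $S'$ over $(\pi_1,\dots,\pi_p)$ contains one point of the interval $(0,1-\sum_i\pi_i)$ and omits another. So it has a boundary point $\theta$ in that interval. By (T2), for small $\delta$, membership in the fibre is constant on $(\theta-\delta,\theta)$ and on $(\theta,\theta+\delta)$. It is not constant on $(\theta-\delta,\theta+\delta)$. Hence $\psi^\Theta$ marks a threshold, and Theorem \ref{main} applies to both classes.
\end{proof}

\section{Applications and other directions}

\subsection{De Finetti's problem}

\begin{cor}\label{definetti}
The representable comparative probability orders on finite algebras are not finitely axiomatisable. Neither are the representable linear orders, those without ties between distinct events.
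\end{cor}
\begin{proof}
The relation $\mu(A)\geq\mu(B)$ is tame and non-degenerate, which gives the first claim.

For the second, let $\Theta$ define $A\prec B$ as follows: either $\mu(A)<\mu(B)$, or $\mu(A)=\mu(B)$ and $A\neq B$ and the $\lhd$-last state of the symmetric difference lies in $B$. This is a linear order. It is represented by weights $\mu(\omega_i)+\eta2^i$ for small $\eta>0$, where $\omega_i$ is the $i$-th state. Let $\psi(X)$ be $\Omega\setminus X\prec X$. Then $\psi^\Theta$ marks the threshold $1/2$. In every representable linear order, $\mathcal F_\psi$ has the form $\{X:\mu(X)>1/2\}$, which is $1$-weighted. Apply Theorem \ref{main}.
\end{proof}

Theorem \ref{dich} gives the same verdict on the usual alternative primitives, whether taken singly or in any finite combination. These include equiprobability, independence, conditional independence, confirmation, comparative conditional probability, the relation $\mu(A)>k\mu(B)$ for fixed $k>0$, and Lockean belief $\mu(A)>t$ for fixed $t\in(0,1)$.

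Passing to imprecise probability does not help either. Suppose that $A\succeq B$ means $\mu(A)\geq\mu(B)$ for all $\mu$ in some nonempty set of measures. If $\succeq$ is total, then it is represented by a single measure: average one witness for each strict comparison. So finitely many axioms for imprecise orders, together with totality, would contradict Corollary \ref{definetti}.

\subsection{An impossibility theorem for tracking}

\begin{mydef}[\textbf{Rules that are Lockean on states}]
An acceptance rule $\alpha$ is \emph{Lockean on states} if there is a set $W\subseteq[0,1]$, with $W\cap(0,1)$ neither empty nor the whole of $(0,1)$, such that for all $\mu$ and $\omega$,
\[
\{\omega\}\in\alpha(\mu)\quad\Longleftrightarrow\quad\mu(\omega)\in W .
\]
We also use the term if this holds with $\Omega\setminus\{\omega\}$ in place of $\{\omega\}$ on the left.
\end{mydef}

The condition concerns only single states, and it is compatible with consistency and logical closure. The stability rule satisfies it with $W=(t,1]$. So does the Lockean rule, and so does the rule that rejects exactly the states whose probability is below a fixed level in $(0,1)$.

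\begin{theorem}[\textbf{No finite theory of tracking}]\label{track}
Let $\alpha$ be a definable acceptance rule that is Lockean on states. The class of revision plans induced by $\alpha$ is not finitely axiomatisable, whether the priors range over all measures or over regular ones.
\end{theorem}
\begin{proof}
Let $\Theta$ consist of $\nc$. Let $\psi(X,a)$ be $X\cup\{a\}\nc\{a\}$, or $X\cup\{a\}\nc\Omega\setminus\{a\}$ in the second case of the definition. On a two-state space with probabilities $x$ and $1-x$, an $\LL$-formula is a Boolean combination of tame conditions on $x$. So $W$ is tame. Let $B-1$ be the number of its boundary points, and let $t\in(0,1)$ be one of them.

If $a\notin X$ and $\mu(a)>0$, then
\[
\psi(X,a)\quad\Longleftrightarrow\quad\frac{\mu(a)}{\mu(a)+\mu(X)}\in W .
\]
The map $x\mapsto\mu(a)/(\mu(a)+x)$ is a homeomorphism from $(0,\infty)$ onto $(0,1)$. Hence $\psi^\Theta$ marks a threshold, with $\pi_1=t/2$ and $\theta=(1-t)/2$. For the same reason $\mathcal F_\psi$ is $B$-weighted, the one extra boundary point being $0$. If $\mu(a)=0$, then $\mathcal F_\psi$ consists either of all events avoiding $a$ or of the null ones, and it is again $B$-weighted. Apply Theorem \ref{main}.
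\end{proof}

\begin{cor}
For every $t\in[1/2,1)$, the probabilistically stable revision operators with threshold $t$ are not finitely axiomatisable. The same is true of the operators whose threshold lies in any given nonempty subset of $[1/2,1)$.
\end{cor}
\begin{proof}
For the second claim, use the vocabulary $\Theta$ of any one of the thresholds. The bound $B=3$ in the preceding proof works for all of them.
\end{proof}

So the cancellation scheme in \cite{MIE} cannot be traded for finitely many first-order axioms. The comparison with Observations \ref{odds} and \ref{hume} is informative. Leitgeb's Humean thesis has a finite theory of revision, and this is lost when one insists on the strongest stable belief. Lin and Kelly's rule has a finite theory too, but whether it accepts a state depends on how the remaining probability is divided among the other states. Theorem \ref{track} shows that this feature is unavoidable. For a definable rule with a finite theory of revision, the acceptance of a state cannot be a non-trivial function of that state's probability alone.

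\subsection{Weighted voting games}

A simple game is an event structure with one unary relation, which picks out the winning coalitions. First-order logic over coalitions is the same as monadic second-order logic over voters.

\begin{cor}
No sentence of monadic second-order logic defines the weighted games among the finite simple games, even with an order on the voters and modular counting.
\end{cor}
\begin{proof}
Being a simple game is expressible, so such a sentence would axiomatise the weighted games. Let $\Theta$ declare $X$ winning when $\mu(X)>1/2$, and let $\psi(X)$ say that $X$ is winning. Every $\Theta(\mu)$ is a weighted game, and the winning coalitions of every weighted game are $1$-weighted. Apply Theorem \ref{main}.
\end{proof}

\subsection{Subjective expected utility}

Fix a finite set of outcomes $\{1,\dots,k\}$ with $k\geq2$. An act is an ordered partition of $\Omega$ into $k$ possibly empty events, so a preference between acts is a $2k$-ary relation on events.

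\begin{cor}
The preferences on finite state spaces that have a subjective expected utility representation are not finitely axiomatisable.
\end{cor}
\begin{proof}
Let $\Theta$ compare expected utilities for the utility function $u(i)=i$. The bet on $X$ is the act that yields outcome $2$ on $X$ and outcome $1$ elsewhere. Let $\psi(X)$ say that the bet on $X$ is strictly preferred to the bet on its complement. Then $\psi^\Theta$ marks the threshold $1/2$. For any utility function and any measure, $\mathcal F_\psi$ is $\{X:\mu(X)>1/2\}$, $\{X:\mu(X)<1/2\}$ or empty, so it is $1$-weighted. Apply Theorem \ref{main}.
\end{proof}

\subsection{Stronger languages}

Some restriction on the language of the axioms is necessary. Representability of a comparative probability order is a linear feasibility problem whose size is polynomial in the number of events. It therefore lies in $\mathsf{NP}$. By Fagin's theorem \cite[Chapter 9]{LIB}, it is expressed by one existential second-order sentence, which quantifies over relations between events.

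Our method leaves two questions open. It does not cover axioms that compare the cardinalities of events, since such comparisons pass unboundedly many messages between the two parts of our spaces. Nor does it classify the definable acceptance rules that fail to be Lockean on states.

\section{Conclusion}

The infinite schemes in the representation theorems for comparative probability and for stable belief revision are not artefacts of their proofs. No finite list of first-order axioms can take their place, however many quantifiers over events it uses. Among tame relations between events, finite axiomatisability is confined to those that distinguish only between zero and positive probability.

For belief revision, this gives one precise answer to the question of when a tracking policy is qualitative. If we count a policy as qualitative when its plans have a finite first-order theory, then the odds rule qualifies. The stability rule does not, and neither does any other definable rule that is Lockean on states.

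\end{document}
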